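# The Complexity of Rewriting XPath Tree Patterns Using a View

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the problem of deciding whether an XPath query can be answered by applying a second query to the result of a materialised view. Queries, views, and rewritings are tree patterns with child edges, descendant edges, branching, and wildcards. The problem is known to be coNP-hard, and to be in coNP whenever two natural candidates for a rewriting suffice. Its exact complexity has remained open. We show that the natural candidates do not always suffice and that the problem is NExpTime-complete. Smallest rewritings can be of exponential size, and single exponential size is always enough. We also show that the problem becomes coNP-complete, for any number of views, if finite unions of patterns are admitted as rewritings.

## 1. Introduction

Tree patterns are a basic means of querying XML and other hierarchical data. They correspond to the fragment $\mathrm{XP}^{\{/,//,[\,],*\}}$ of XPath, which has child steps, descendant steps, filters, and wildcards (Miklau & Suciu, 2004). A system that has evaluated a pattern $V$ often stores the subtrees that $V$ returned, as a materialised view or in a cache. When a new query $P$ arrives, one would like to answer it from these subtrees alone. This leads to the *rewriting problem*: given $P$ and $V$, is there a pattern $R$ such that, on every document, applying $R$ to the result of $V$ gives exactly the result of $P$?

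Earlier work has approached this problem in two ways:

1. by restricting the language;
2. by restricting the rewritings that have to be tried.

The first approach is due to Xu and Özsoyoglu (2005). They solved the problem in polynomial time when one of descendant edges, branching, and wildcards is absent, and proved it coNP-hard when all three are present. They also argued for a $\Sigma_3^p$ upper bound. As pointed out by Afrati, Chirkova, Gergatsoulis, Kimelfeld, Pavlaki, and Sagiv (2009), that argument relies on results that were later refuted.

The second approach is due to Afrati et al. (2009). They identified two *natural candidates*, both obtained from a subpattern of $P$, and proved under a range of general conditions that one of them is a rewriting if any pattern is. Under these conditions the problem is coNP-complete. For the general case they obtained decidability by an exhaustive search. Two questions remained:

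- Is one of the natural candidates a rewriting whenever a rewriting exists? If not, how large must a rewriting be?
- What is the complexity of the rewriting problem?

We answer both questions. Our results are the following.

- There are a small query and a small view that admit a rewriting although neither natural candidate is one (Example 5).
- The rewriting problem is NExpTime-complete (Theorem 6). In particular, it is not in $\Sigma_3^p$ unless $\mathrm{NExpTime}=\Sigma_3^p$. Hardness holds over a fixed set of labels, and for views obtained from the query by cutting off the output subtree and relaxing a single child edge to a descendant edge.
- If a rewriting exists, then there is one with at most $2^{|P|^2}$ nodes. Conversely, there are rewritable instances of size polynomial in $n$ all of whose rewritings have at least $2^n$ nodes (Theorem 7).
- Rewritability into a finite *union* of patterns is coNP-complete. Moreover, such unions are as powerful as arbitrary functions applied to the individual stored subtrees (Theorem 20 and Corollary 21).

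The proofs of two standard facts about canonical models are given in the appendix.

## 2. Preliminaries

Fix an infinite set $\Sigma$ of *labels* $\mathsf a,\mathsf b,\dots$. A *tree* is a finite, rooted, unordered tree with labels from $\Sigma$ and at most one *marked* node. We write $t_x$ for the subtree of $t$ rooted at $x$. A node is *below* $x$ if it is a proper descendant of $x$.

A *pattern* $C$ is a finite rooted tree with labels from $\Sigma\cup\{*\}$ in which every edge is a *child edge* or a *descendant edge*. It has at most one *output node*. It is a *query* if it has one, and *Boolean* otherwise. By $|C|$ we denote its number of nodes. A *subpattern* consists of a node and all its descendants.

An *embedding* of $C$ into $t$ maps the nodes of $C$ to nodes of $t$ so that

- the root goes to the root and the output node, if any, to the marked node;
- labels other than $*$ are preserved;
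- child edges go to edges, and descendant edges to non-empty downward paths.

If an embedding exists, we write $t\models C$. This can be checked bottom-up in polynomial time. A node $x$ *satisfies* $C$ if $t_x\models C$. For a query $P$, the set $P(t)$ consists of all $x$ such that $t$, with $x$ as its marked node, satisfies $P$.

For a set $S$ of patterns, $C\subseteq\bigcup S$ means that every tree satisfying $C$ satisfies some member of $S$. Containment $C\subseteq C'$ and equivalence $C\equiv C'$ are defined accordingly. Containment of Boolean patterns is coNP-complete (Miklau & Suciu, 2004).

We write patterns as formulas. The patterns $\Diamond C$ and $\Diamond^+C$ are obtained from $C$ by adding a new root labelled $*$, joined to the old root by a child edge and a descendant edge, respectively. Patterns of these two forms are called *branches*. By $\Diamond^i$ we denote $i$ applications of $\Diamond$. Conjunction merges roots, and the conjunct $\mathit{out}$ indicates the output node. Thus every pattern is a conjunction of a label, possibly $\mathit{out}$, and some branches. The label $*$ is omitted. For example, the XPath expression `a[b]//*/c` is written $\mathsf a\wedge\Diamond\mathsf b\wedge\Diamond^+\Diamond(\mathsf c\wedge\mathit{out})$.

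### 2.1 Canonical Models

The *blank* label $\bot$ is a label that occurs in none of the patterns under consideration. A *chain* in a tree is a downward path of blank, unmarked, non-root nodes each of which has exactly one child. Its *ends* are the parent of its first node and the child of its last node.

A *canonical model* of $C$ is obtained by replacing $*$ by $\bot$, marking the output node, and subdividing each descendant edge by a possibly empty chain. By the chains *of* a canonical model we mean these inserted chains. If all of them are empty, we obtain the *minimal model* $\min(C)$.

A *homomorphism* between trees preserves the root, the child relation, the mark, and all non-blank labels. The next two lemmas are variants of results of Miklau and Suciu (2004).

**Lemma 1.** *Homomorphisms preserve the satisfaction of patterns. If $t\models C$, then some canonical model of $C$ has a homomorphism to $t$. Hence $C\subseteq\bigcup S$ if, and only if, every canonical model of $C$ satisfies a member of $S$.*

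A *block* of a pattern is a maximal set of nodes connected by child edges. Under an embedding, a block *crosses* a chain if its image contains both ends of the chain.

**Lemma 2.** *Let $t'$ be obtained from $t$ by lengthening some non-empty chains that are pairwise disjoint and non-adjacent. If $C$ has an embedding into $t$ under which no block crosses any of these chains, then $t'\models C$. In particular, $t\models C$ implies $t'\models C$ if the number of nodes of each of these chains is at least the height of $C$.*

### 2.2 Branches

Say that a node $y$ *witnesses* $\Diamond C$ if it satisfies $C$, and that it witnesses $\Diamond^+C$ if it satisfies $C$ or $\Diamond^+C$. This depends only on $t_y$. A node satisfies a branch exactly when one of its children witnesses that branch.

Point 2 of the next lemma is a counterpart, for unions of branches, of a property of the description logic $\mathcal{EL}$: a conjunction implies an existential restriction only if a single conjunct does (see Konev, Ludwig, Walther, & Wolter, 2012, Lemma 15).

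**Lemma 3.** *Let $S$ be a set of branches.*

1. *Suppose a node $x$ satisfies no member of $S$, and $\alpha$ is a Boolean branch with $\alpha\not\subseteq\bigcup S$. Then one can attach an unmarked subtree to $x$ so that $x$ satisfies $\alpha$ and still satisfies no member of $S$.*
2. *If $C$ is Boolean and $C\subseteq\bigcup S$, then $\alpha\subseteq\bigcup S$ for some branch $\alpha$ at the root of $C$.*

*Proof.* For Point 1, take a tree that satisfies $\alpha$ and no member of $S$. Removing its mark preserves both properties. Some child of its root witnesses $\alpha$ and no member of $S$. Attach the subtree of this child to $x$.

For Point 2, suppose there is no such $\alpha$. Start with a single node carrying the root label of $C$, or $\bot$ if that label is $*$. Apply Point 1 to each branch at the root of $C$. The resulting tree refutes $C\subseteq\bigcup S$. □

## 3. Rewritings

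Let $R$ and $V$ be queries. Their *composition* $R\circ V$ is obtained by merging the root of $R$ with the output node of $V$. Its output node is that of $R$. If the merged nodes carry different labels from $\Sigma$, the composition is the empty query. Thus

$$(R\circ V)(t)=\bigcup_{x\in V(t)}R(t_x).$$

**Definition 4** (Rewriting). *A query $R$ is a* rewriting *of a query $P$ using a view $V$ if $R\circ V\equiv P$. The* rewriting problem *is to decide, given $P$ and $V$, whether a rewriting exists.*

Equivalent queries embed into each other's minimal models. Hence they have the same height, use the same labels from $\Sigma$, and have their output nodes at the same depth.

Let the output node of $V$ have depth $k$. The first natural candidate of Afrati et al. (2009) is the subpattern of $P$ rooted at depth $k$ on the path to the output node. The second is obtained from the first by turning all edges at its root into descendant edges. The following example shows that both can fail.

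**Example 5.** Let $L=\mathsf b\wedge\mathit{out}\wedge\Diamond(\mathsf b\wedge\Diamond^2\mathsf b)$ and

$$
\begin{aligned}
P&=\mathsf a\wedge\Diamond^+\big(\Diamond^5\mathsf b\wedge\Diamond(\Diamond^5\mathsf b\wedge\Diamond\Diamond^+L)\big),\\
V&=\mathsf a\wedge\Diamond^+(\Diamond^5\mathsf b\wedge\Diamond^2\mathit{out}),\\
R&=\Diamond^4\mathsf b\wedge\Diamond^+L .
\end{aligned}
$$

We have $R\circ V\subseteq P$, since the parent of a node satisfying $\Diamond^4\mathsf b$ satisfies $\Diamond^5\mathsf b$.

Conversely, let $t\models P$, and let $x_j$ be the ancestor at distance $j$ of the marked node. For some $g\ge1$, the node $x_{g+2}$ is not the root, and $x_{g+2}$ and $x_{g+1}$ both satisfy $\Diamond^5\mathsf b$. If $g\le2$, then $x_3$ satisfies $\Diamond^5\mathsf b$, so $x_1\in V(t)$. If $g\ge3$, then $x_3\in V(t)$, because the marked node is labelled $\mathsf b$. By the definition of $L$, both $x_1$ and $x_3$ satisfy $R$. Hence $R$ is a rewriting.

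Both natural candidates are equal to $\Diamond^+L$. Consider the path labelled $\mathsf a\bot\bot\bot\bot\mathsf b\,\mathsf b\bot\mathsf b$ with the first $\mathsf b$ marked. Here $x_2\in V(t)$, so the path satisfies $(\Diamond^+L)\circ V$. It does not satisfy $P$: only $g\le 2$ is possible, and $x_3$ does not satisfy $\Diamond^5\mathsf b$.

In this example a block of wildcards slides along the path to the output node, and $P$ and $R\circ V$ need not place it at the same position. We use this effect to prove the lower bounds in our two main results.

**Theorem 6.** *The rewriting problem is NExpTime-complete.*

**Theorem 7.** *If $P$ has a rewriting using $V$, then it has one with at most $2^{|P|^2}$ nodes. For every $n\ge1$ there are $P_n$ and $V_n$ of size polynomial in $n$ such that a rewriting exists and every rewriting contains at least $2^n$ distinct branches.*

Since the branches are distinct, the lower bound also holds if equal subpatterns are shared. The upper bounds are proved in Section 4 and the lower bounds in Sections 5 and 6.

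## 4. The Upper Bounds

Let $\mathsf{br}(P)$ be the set of all branches at nodes of $P$. It has fewer than $|P|$ elements. The *type* of a node in a tree consists of its label, whether it is marked, and the set of members of $\mathsf{br}(P)$ that it satisfies.

The type of a node determines which subpatterns of $P$ it satisfies, and hence which members of $\mathsf{br}(P)$ it witnesses. Therefore the type of a node is determined by its label, its mark, and the types of its children.

**Lemma 8.** *A rewriting $R$ of $P$ using $V$ with the least number of nodes has at most $2^{|P|^2}$ nodes.*

*Proof.* The height of $R$ is less than $|P|$, so it suffices to show that every node $v$ of $R$ has at most $2^{|P|}$ children.

For each $S\subseteq\mathsf{br}(P)$, select one Boolean branch at $v$ that is contained in $\bigcup S$, if there is one. Also select the branch at $v$ that contains the output node, if there is one. At most $2^{|P|-1}+1\le2^{|P|}$ branches are selected.

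Suppose that some branch $\alpha$ at $v$ is not selected, and let $R'$ be the result of deleting it. Clearly $P\subseteq R'\circ V$. We show that $R'\circ V\subseteq P$, which contradicts the choice of $R$.

Take an embedding of $R'\circ V$ into a tree $t$, and let $x$ be the image of $v$. Let $S$ be the set of members of $\mathsf{br}(P)$ that $x$ does not satisfy. As $x$ satisfies all selected branches, no branch was selected for $S$. Hence $\alpha\not\subseteq\bigcup S$.

By Lemma 3, we can attach a subtree to $x$ that makes $\alpha$ true at $x$ and leaves the type of $x$ unchanged. The types of the ancestors of $x$ are then unchanged as well. The new tree satisfies $R\circ V$, and therefore $P$. Its root has the same type as the root of $t$, so $t\models P$. □

**Lemma 9.** *Equivalence of queries $W$ and $P$ can be decided in deterministic time $2^{O(|P|^2)}\cdot|W|^{O(1)}$.*

*Proof.* We may assume that $W$ and $P$ have the same height and use the same labels from $\Sigma$. Then only $2^{O(|P|)}$ types occur in canonical models of subpatterns and branches of $W$.

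To decide $W\subseteq P$, we compute bottom-up, for each subpattern and branch of $W$, the set of root types of its canonical models.

- For $\Diamond C$, apply to the types for $C$ the operation of adding a blank parent.
- For $\Diamond^+C$, close the set obtained in this way under the same operation.
- For a conjunction, take the prescribed label and mark, and form all unions of the subsets of $\mathsf{br}(P)$ contributed by its branches. The branches are processed one at a time, and duplicates are removed.

By Lemma 1, $W\subseteq P$ holds exactly when all types computed for $W$ satisfy $P$.

To decide $P\subseteq W$, it suffices by Lemmas 1 and 2 to evaluate $W$ in the canonical models of $P$ whose chains have at most $|P|$ nodes. There are at most $(|P|+1)^{|P|}$ of them, each of size polynomial in $|P|$. □

Lemma 8 is the first part of Theorem 7. Guessing $R$ within this bound and applying Lemma 9 to $W=R\circ V$ shows that the rewriting problem is in NExpTime.

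## 5. Separation by Patterns

We prove the lower bounds first for a problem about Boolean patterns that does not mention views.

**Definition 10** (Separator). *A* separation instance *consists of Boolean patterns $A$, $D_1,\dots,D_r$, $E_1,\dots,E_s$ and an unmarked tree $t_0$. A tree is* positive *if it satisfies $A$ and none of the $D_i$. We require that $t_0$ is positive. We also require that in $t_0$ and in each of the patterns the label $\mathsf z$ occurs at the root and nowhere else, and that the labels $\mathsf w$ and $\mathsf y$ do not occur.*

*A* separator *is a Boolean pattern $C$ that is true in all positive trees and satisfies $C\subseteq E_1\cup\dots\cup E_s$.*

A Boolean circuit with $2n$ inputs describes a graph on $\{0,1\}^n$, whose edges are the pairs $(\sigma,\tau)$ that it accepts. Deciding whether this graph is 3-colourable is NExpTime-complete (Papadimitriou & Yannakakis, 1986). We construct an instance whose separators encode colourings.

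### 5.1 Registers

As in the hardness proofs of Miklau and Suciu (2004), a bit is represented by whether a descendant edge is matched by one edge or by several. Fix $N\ge1$. For $1\le i\le N$, let

$$B_i^0=\Diamond^i(\mathsf v\wedge\Diamond\mathsf o),\qquad B_i^1=\Diamond^i(\mathsf v\wedge\Diamond\Diamond^+\mathsf o),\qquad B_i^?=\Diamond^i(\mathsf v\wedge\Diamond^+\mathsf o).$$

A node satisfies $B_i^?$ exactly when it satisfies $B_i^0$ or $B_i^1$. For $\varepsilon\in\{0,1,?\}$, $\pi\in\{0,1,?\}^N$, and $\xi\in\{0,1\}^N$, let

$$
\begin{aligned}
\mathit{Reg}(\pi)&=\bigwedge_{i=1}^N\Diamond^i\Big(\mathsf e\wedge B_i^{\pi_i}\wedge\bigwedge_{i'\ne i}(B_{i'}^0\wedge B_{i'}^1)\Big), &
\mathit{Test}_i^\varepsilon&=\Diamond^i(\mathsf e\wedge B_i^\varepsilon),\\
\mathit{Not}(\xi)&=\Diamond^+\Big(\mathsf e\wedge\bigwedge_{i=1}^N B_i^{1-\xi_i}\Big), &
\mathit{Long}&=\Diamond^N\Diamond^+\mathsf e .
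\end{aligned}
$$

We write $\mathit{reg}(\xi)$ for the tree $\min(\mathit{Reg}(\xi))$. It is a register that stores the word $\xi$. The single branch $\mathit{Not}(\xi)$ expresses that the stored word differs from $\xi$ in some position.

**Lemma 11.** *Let $\xi,\xi'\in\{0,1\}^N$ and $\pi\in\{0,1,?\}^N$.*

1. *$\mathit{Reg}(\pi)$ is equivalent to the union of the patterns $\mathit{Reg}(\pi')$, where $\pi'$ is obtained from $\pi$ by replacing each $?$ by a bit.*
2. *$\mathit{Reg}(\xi)\subseteq\mathit{Test}_i^{\xi_i}$ for all $i$, and $\mathit{Reg}(\xi)\subseteq\mathit{Not}(\xi')$ if $\xi'\ne\xi$.*
3. *$\mathit{Not}(\xi)\subseteq\mathit{Long}\cup\bigcup_i\mathit{Test}_i^{1-\xi_i}$.*
4. *$\mathit{reg}(\xi)$ satisfies neither $\mathit{Long}$ nor any $\mathit{Test}_i^{1-\xi_i}$.*

*Proof.* Point 1 and the first part of Point 2 are immediate. If $\xi_i\ne\xi_i'$, then the $i$th conjunct of $\mathit{Reg}(\xi)$ implies $\mathit{Not}(\xi')$.

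For Point 3, let $i$ be the depth at which the $\mathsf e$-node of $\mathit{Not}(\xi)$ is matched. If $i>N$, then $\mathit{Long}$ holds. Otherwise $\mathit{Test}_i^{1-\xi_i}$ holds.

For Point 4, the tree $\mathit{reg}(\xi)$ has one $\mathsf e$-node at each depth $1,\dots,N$ and no others. The $\mathsf e$-node at depth $i$ has exactly one $\mathsf v$-node at distance $i$ below it. The only $\mathsf o$-node below that node is at distance $1+\xi_i$. □

### 5.2 Encoding Colourings

Let a circuit be given, and let $k\in\{2,3\}$ be the number of colours. We introduce a variable for each gate, in the usual way, and pad with unused variables. This gives, in polynomial time, a number $N>n$, a set $\Gamma\subseteq\{0,1\}^{N-n}$ of $k$ *colours*, and a CNF $\chi(\xi^1,\xi^2,\xi^3)$ over three blocks of $N$ variables such that, for all vertices $\sigma,\tau$ and colours $c,d$,

$$\exists\omega\;\chi(\sigma c,\tau d,\omega)\quad\Longleftrightarrow\quad(\sigma,\tau)\text{ is an edge and }c=d.\tag{1}$$

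The separation instance is defined as follows. First,

$$A=\mathsf z\wedge\bigwedge_{c\in\Gamma}\Diamond\Big(\mathsf k\wedge\Diamond\big(\mathsf r_1\wedge\mathit{Reg}(?^nc)\big)\wedge\Diamond\big(\mathsf r_2\wedge\mathit{Reg}(?^nc)\big)\wedge\Diamond\big(\mathsf r_3\wedge\mathit{Reg}(?^N)\big)\Big).$$

The patterns $D_1,\dots,D_r$ detect that two registers store different vertices. They are

$$\mathsf z\wedge\Diamond^2(\mathsf r_j\wedge\mathit{Test}_i^0)\wedge\Diamond^2(\mathsf r_{j'}\wedge\mathit{Test}_i^1)\qquad(i\le n,\ \ j,j'\in\{1,2\}).$$

The patterns $E_1,\dots,E_s$ are the patterns $\mathsf z\wedge\Diamond(\mathsf k\wedge G)$ with $G$ in the set $\mathcal G$ consisting of

- **(G1)** $\Diamond(\mathsf r_j\wedge\mathit{Long})$, for $j\in\{1,2\}$;
- **(G2)** $\Diamond(\mathsf r_j\wedge\mathit{Test}_i^0\wedge\mathit{Test}_i^1)$, for $j\in\{1,2\}$ and $i\le N$;
- **(G3)** for each clause of $\chi$, the conjunction of $\Diamond(\mathsf r_j\wedge\mathit{Test}_i^{1-\varepsilon})$ over its literals "$\xi^j_i=\varepsilon$".

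Let $t(\sigma,\omega)$ be the minimal model of the pattern obtained from $A$ by replacing each $?^nc$ by $\sigma c$ and each $?^N$ by $\omega$. This tree is positive by Points 1 and 4 of Lemma 11. Let $t_0$ be $t(0^n,0^N)$ with a fixed new label in place of $\bot$.

The instance is computable in polynomial time and uses a fixed set of labels.

**Lemma 12.** *If the graph is $k$-colourable, then there is a separator.*

*Proof.* Let $\kappa\colon\{0,1\}^n\to\Gamma$ be a proper colouring, and let $X=\{\sigma\kappa(\sigma)\mid\sigma\in\{0,1\}^n\}$. Set

$$U=\bigwedge_{i=1}^N\mathit{Test}_i^?,\qquad Z=U\wedge\bigwedge_{\xi\in\{0,1\}^N\setminus X}\mathit{Not}(\xi),$$

$$C=\mathsf z\wedge\Diamond\big(\mathsf k\wedge\Diamond(\mathsf r_1\wedge Z)\wedge\Diamond(\mathsf r_2\wedge Z)\wedge\Diamond(\mathsf r_3\wedge U)\big).$$

Let $t$ be positive, and fix an embedding of $A$ into $t$. By Point 1 of Lemma 11, the image of each node carrying $\mathit{Reg}(?^nc)$ satisfies $\mathit{Reg}(\sigma c)$ for some $\sigma$. As $t$ satisfies no $D_i$, Point 2 shows that $\sigma$ is the same for all these nodes. Again by Point 2, $\mathit{Reg}(\sigma\kappa(\sigma))\subseteq Z$. Also $\mathit{Reg}(?^N)\subseteq U$. The conjunct of $A$ for $c=\kappa(\sigma)$ therefore gives $t\models C$.

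Now let $t\models C$. Let $v,v_1,v_2,v_3$ be the images of the nodes labelled $\mathsf k,\mathsf r_1,\mathsf r_2,\mathsf r_3$. We show that $v$ satisfies a member of $\mathcal G$. Since $v_j$ satisfies $U$, there is a word $\xi^j$ such that $v_j$ satisfies $\mathit{Test}_i^{\xi^j_i}$ for all $i$.

Suppose that $v$ satisfies no pattern from (G1) or (G2). By Point 3 of Lemma 11, $v_j$ does not satisfy $\mathit{Not}(\xi^j)$ for $j=1,2$. Hence $\xi^1,\xi^2\in X$. As $\kappa$ is proper, (1) implies that $(\xi^1,\xi^2,\xi^3)$ falsifies a clause of $\chi$. Then $v$ satisfies the pattern from (G3) for this clause. □

For the converse, we use the fact that a pattern constrains the three registers independently of each other.

**Lemma 13.** *Let $C$ be a separator. There are sets $\mathcal B_1,\mathcal B_2$ of branches occurring in $C$ and a map $\kappa\colon\{0,1\}^n\to\Gamma$ such that the sets*

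$$X_j=\{\xi\in\{0,1\}^N\mid\mathit{reg}(\xi)\models\beta\text{ for all }\beta\in\mathcal B_j\}$$

*have the following properties:*

1. *$\sigma\kappa(\sigma)\in X_1\cap X_2$ for all $\sigma$;*
2. *there are no edge $(\sigma,\tau)$ and colour $c$ with $\sigma c\in X_1$ and $\tau c\in X_2$.*

*In particular, $\kappa$ is a proper colouring.*

*Proof.* By Lemma 3, some branch $\alpha$ at the root of $C$ satisfies

$$\alpha\subseteq\bigcup_{G\in\mathcal G}\Diamond(\mathsf k\wedge G).\tag{2}$$

In every canonical model of $\alpha$, the only child of the root must therefore be labelled $\mathsf k$. Hence $\alpha=\Diamond(\mathsf k\wedge\alpha_1\wedge\dots\wedge\alpha_l)$ for some branches $\alpha_1,\dots,\alpha_l$.

For $j\in\{1,2,3\}$, call $\alpha_i$ a *$j$-branch* if it has the form $\Diamond(\mathsf r_j\wedge\beta_1\wedge\dots\wedge\beta_{l'})$. Let $\mathcal B_j$ collect the branches $\beta_1,\dots,\beta_{l'}$ of all $j$-branches. Define $X_3$ in the same way as $X_1$ and $X_2$.

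Every tree $t(\sigma,\omega)$ satisfies $\alpha$, and each of its $\mathsf k$-nodes has exactly one child labelled $\mathsf r_j$. So $\omega\in X_3$, and $\sigma c\in X_1\cap X_2$ for some colour $c$. It follows that $X_3=\{0,1\}^N$ and that $\kappa$ can be chosen to satisfy Point 1.

Suppose that Point 2 fails. By (1), some $(\xi^1,\xi^2,\xi^3)\in X_1\times X_2\times X_3$ satisfies $\chi$. Construct a tree whose root has a single child $v$, labelled $\mathsf k$, with the following children.

- For $j=1,2,3$, there is a copy of $\mathit{reg}(\xi^j)$ with its root relabelled $\mathsf r_j$. This child witnesses all $j$-branches.
- For every other $\alpha_i$, there is a child that witnesses $\alpha_i$ and is not labelled $\mathsf r_1$, $\mathsf r_2$, or $\mathsf r_3$. It is taken from a canonical model of $\alpha_i$ in which all chains are non-empty.

This tree satisfies $\alpha$. The node $v$ has exactly one child labelled $\mathsf r_j$ for each $j$. By Point 4 of Lemma 11, $v$ satisfies no pattern from (G1) or (G2). As every clause has a true literal, the same point shows that $v$ satisfies no pattern from (G3). This contradicts (2). □

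### 5.3 The Size of Separators

**Lemma 14.** *Let $k=2$, and let the graph be the $n$-dimensional hypercube, where $n\geq1$. Then a separator exists, and every separator contains at least $2^n$ distinct branches.*

*Proof.* A separator exists by Lemma 12. Given any separator, take $\mathcal B_1$, $X_1$, $X_2$, and $\kappa$ from Lemma 13. Let $\bar\kappa(\sigma)$ be the colour different from $\kappa(\sigma)$.

Every neighbour $\tau$ of $\sigma$ has colour $\bar\kappa(\sigma)$, so $\tau\bar\kappa(\sigma)\in X_1\cap X_2$. By Point 2 of Lemma 13, $\sigma\bar\kappa(\sigma)\notin X_1$. Choose $\beta_\sigma\in\mathcal B_1$ that is false in $\mathit{reg}(\sigma\bar\kappa(\sigma))$.

Suppose that $\beta_\sigma=\beta_{\sigma'}$ and $\sigma_i\ne\sigma_i'$. Let $\tau$ be $\sigma$ with bit $i$ flipped. In a register, the subtree of the child for a given position depends only on the bit in that position. Hence every child subtree of $\mathit{reg}(\tau\bar\kappa(\sigma))$ is also a child subtree of $\mathit{reg}(\sigma\bar\kappa(\sigma))$ or of $\mathit{reg}(\sigma'\bar\kappa(\sigma'))$. None of these children witnesses $\beta_\sigma$, which contradicts $\tau\bar\kappa(\sigma)\in X_1$. So the $2^n$ branches $\beta_\sigma$ are distinct. □

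## 6. From Separation to Rewriting

In this section we prove the following result.

**Theorem 15.** *From a separation instance one can compute in polynomial time a query $P$ and a view $V$ such that*

1. *if there is a separator, then $P$ has a rewriting using $V$;*
2. *every rewriting of $P$ using $V$ has a subpattern that is a separator.*

### 6.1 The Query and the View

As in Example 5, $P$ and $V$ contain a block of wildcards that can slide towards the output node of $P$. We arrange that only two positions of this block, $p$ and $q$, constrain the rewriting. Position $q$ forces certain subpatterns of the rewriting to be true in all positive trees. Position $p$ forces one of them to imply $E_1\cup\dots\cup E_s$. The union arises because each $E_j$ allows the block to slide by a different amount.

Let

$$T=\mathsf y\wedge\Diamond\mathsf o,\qquad F=\mathsf y\wedge\Diamond\Diamond^+\mathsf o,\qquad Y=\mathsf y\wedge\Diamond^+\mathsf o,$$

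so that $Y$ is equivalent to $T\cup F$. Set

$$p=s+2,\qquad\ell=p+r,\qquad q=p+\ell+1,\qquad m=\ell+1,\qquad h=q+\ell+2,$$

and define $K_1,\dots,K_\ell$ by

$$(K_1,\dots,K_{p-1})=(E_1,\dots,E_s,T),\qquad(K_p,\dots,K_\ell)=(F,D_1,\dots,D_r).$$

Let $K_0$ be $t_0$, read as a pattern with child edges only. Each $K_j$ has label $\mathsf y$ or $\mathsf z$ at its root, and neither label elsewhere.

With $I=\{1,\dots,\ell+1\}\cup\{q,q+1\}$ and $J=\{1,\dots,h-1\}\setminus\{p,q\}$, define

$$
\begin{aligned}
L&=\mathsf b\wedge\mathit{out}\wedge\Diamond^{h-q}A\wedge\bigwedge_{i\in I}\Diamond^{h-i}\mathsf w\wedge\bigwedge_{i\in J}\bigwedge_{j=0}^{\ell}\Diamond^{h-i}K_j,\\
\Theta&=\Diamond^{h+m}\mathsf w\wedge\bigwedge_{j=1}^{\ell}\Diamond^{h+m-j}K_j,\\
P&=\mathsf a\wedge\Diamond^+\big(\Theta\wedge\Diamond^{m-1}(\Diamond^{h+1}T\wedge\Diamond\Diamond^+L)\big),\\
V&=\mathsf a\wedge\Diamond^+\big(\Theta\wedge\Diamond^{m-1}(\Diamond^{h+1}Y\wedge\Diamond\mathit{out})\big).
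\end{aligned}
$$

Consider a tree $t$ with root label $\mathsf a$ whose marked node $x_0$ satisfies $L$. Let $x_j$ be the ancestor of $x_0$ at distance $j$. Define the *level* of a node $v$ as

$$h+\mathrm{depth}(x_0)-\mathrm{depth}(v).$$

Since $x_0$ satisfies $L$, there are, below $x_0$,

- a node of level $q$ satisfying $A$;
- a $\mathsf w$-node of every level in $I$;
- for every $j\le\ell$, a node of every level in $J$ satisfying $K_j$.

Call $g\ge1$ *admissible* if $x_{g+m}$ exists, is not the root, and satisfies $\Theta$. The last condition says that below $x_{g+m}$ there are a $\mathsf w$-node of level $g$ and, for $1\le j\le\ell$, a node of level $g+j$ satisfying $K_j$. The definitions of $P$ and $V$ now read as follows.

**(P)** $t\models P$ if, and only if, for some admissible $g$, a node of level $g$ below $x_{g+1}$ satisfies $T$.

**(V)** For $g\ge1$, we have $x_g\in V(t)$ if, and only if, $g$ is admissible and a node of level $g$ below $x_{g+1}$ satisfies $Y$.

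**Lemma 16** (Sliding). *Let $t$ be as above and let $g$ be admissible. In each of the following cases, some member of $J$ is admissible:*

1. *$g\notin\{p,q\}$;*
2. *$g=p$, and a node of level $p$ below $x_{p+1}$ satisfies some $K_j$ with $1\le j<p$;*
3. *$g=q$, and a node of level $q$ below $x_{q+1}$ satisfies some $K_j$ with $p\le j\le\ell$.*

*Proof.* In each case we give some $g'\in J$ with $g'\le g$. Then $x_{g'+m}$ exists and is not the root, and it remains to check $\Theta$.

In Case 1, take $g'=g$ if $g<q$. Otherwise take $g'=q+1$. Then $g'\in I$, and the levels $g'+1,\dots,g'+\ell$ are all in $J$. So all the required nodes are found below $x_0$.

In Cases 2 and 3, take $g'=g-j$. In Case 2 we have $1\le g'<p$ and $g'+\ell<q$. In Case 3 we have $p<g'\le\ell+1<q$ and $g'+\ell<h$. In both cases $g'\in I\cap J$, and the only level among $g'+1,\dots,g'+\ell$ that is not in $J$ is $g'+j=g$. The node required at this level exists by assumption. It is below $x_{g'+m}$ because $g'+m\ge g+1$. All the other required nodes are found below $x_0$. □

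### 6.2 From Separators to Rewritings

**Lemma 17.** *If $C$ is a separator, then $R=\Diamond^hC\wedge\Diamond^+L$ is a rewriting of $P$ using $V$.*

*Proof.* It suffices to consider trees $t$ as in Section 6.1, since no other tree satisfies $P$ or $R\circ V$. By (V), we have:

**(R)** $t\models R\circ V$ if, and only if, for some admissible $g$, a node of level $g$ below $x_{g+1}$ satisfies $Y$ and a node of level $g$ below $x_g$ satisfies $C$.

We have $T\subseteq Y$. We also have $K_0\subseteq C$, because $t_0$ is positive. At every level in $J$ there are nodes below $x_0$ satisfying $T$ and $K_0$. Hence, if some member of $J$ is admissible, then $t$ satisfies both $P$ and $R\circ V$. We may therefore assume that none of the cases of Lemma 16 occurs. In particular, only $p$ and $q$ can be admissible.

Suppose that (P) holds with $g$. Since $T=K_{p-1}$, the value $g=p$ would give Case 2. So $g=q$. Take a node of level $q$ below $x_0$ that satisfies $A$. It satisfies no $D_i$, since this would give Case 3. Its subtree is thus positive and satisfies $C$. As $T\subseteq Y$, (R) holds with $q$.

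Suppose that (R) holds with $g$. A node satisfying $C$ satisfies some $E_j=K_j$, so $g=p$ would give Case 2. Hence $g=q$. The node satisfying $Y$ does not satisfy $F=K_p$, since this would give Case 3. It therefore satisfies $T$, and (P) holds with $q$. □

### 6.3 From Rewritings to Separators

**Lemma 18.** *Every rewriting $R$ of $P$ using $V$ has a subpattern that is a separator.*

*Proof.* The output nodes of $P$ and $V$ have depth $m+2$ and $m+1$, respectively. So the output node of $R$ has depth $1$.

For a positive canonical model $u$ of $A$, let $t^u$ be the following canonical model of $P$. The copy of $A$ in $L$ becomes $u$, the descendant edge entering the output node receives a chain of $q-1$ nodes, and all other chains are empty. Thus $x_{q+m}$ is the child of the root and carries the copy of $\Theta$, and $x_{q+1}$ carries the copy of $\Diamond^{h+1}T$. At least one such $u$ exists, by Lemma 1 applied to $t_0$.

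*Claim.* If $g\ge1$ and $x_g\in V(t^u)$, then $g=q$.

By (V), $g$ is admissible, so $g\le q$. Suppose that $g<q$. Then the copy of $\Theta$ is not below $x_{g+m}$. Hence, below $x_{g+m}$,

- every $\mathsf w$-node has its level in $I$;
- no node of level $p$ is labelled $\mathsf y$ or $\mathsf z$;
- a node of level $q$ labelled $\mathsf y$ or $\mathsf z$ is the root of $\min(T)$ or of $u$.

If $g<p$, admissibility requires a node of level $p$ satisfying $K_{p-g}$. If $g=p$, (V) requires a node of level $p$ satisfying $Y$. Neither exists. So $p<g<q$. As $g\in I$, we have $g\le\ell+1$, and thus $p\le q-g\le\ell$. Admissibility now requires a node of level $q$ satisfying $K_{q-g}$, which is $F$ or some $D_i$. Neither $\min(T)$ nor $u$ satisfies such a pattern. This proves the claim.

Since $t^u\models R\circ V$, the claim shows that $R$ embeds into the subtree of $t^u$ at $x_q$. The node $x_q$ is blank and $q>1$. Hence

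$$R=\alpha_1\wedge\dots\wedge\alpha_l\wedge\Diamond^+L',$$

where the $\alpha_i$ are Boolean branches and $L'$ is satisfied by the marked node of $t^u$. Moreover, no node of $R$ labelled $\mathsf y$ or $\mathsf z$ lies below another such node, because this does not happen in $t^u$.

Call a node in one of the $\alpha_i$ *critical* if it is labelled $\mathsf y$ or $\mathsf z$ and the path to it from the root of $R$ consists of exactly $h$ edges, all of them child edges. Call its subpattern critical as well.

In $t^u$, a critical node is mapped to a node of level $q$ below $x_q$. Its image must be the root of $u$. So every critical subpattern has root label $\mathsf z$ and is true in all positive canonical models of $A$. By Lemma 1, every positive tree receives a homomorphism from a canonical model of $A$, and that model is then positive too. Hence every critical subpattern is true in all positive trees.

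Assume that no critical subpattern is a separator. By Lemma 1, each of them has a canonical model that satisfies no $E_j$. Construct a tree $t$ from a path consisting of a root labelled $\mathsf a$, blank nodes $x_{p+m},\dots,x_1$, and a marked node $x_0$, as follows.

- Merge the root of $\min(\Theta)$ with $x_{p+m}$.
- Merge the root of $\min(\Diamond^{h+1}F)$ with $x_{p+1}$.
- Merge the root of a canonical model of $\alpha_1\wedge\dots\wedge\alpha_l$ with $x_p$. In this model, the critical subpatterns become the models just chosen, and every other descendant edge receives a chain of $h$ nodes.
- Let the subtree at $x_0$ be the same as in some $t^u$.

Then $x_p\in V(t)$ and $x_p$ satisfies $R$. Hence $t\models P$. By (P), this is due to some admissible $g\le p$. If $g=p$, a node of level $p$ satisfies $T=K_{p-1}$. If $g<p$, a node of level $p$ satisfies $K_{p-g}$. In both cases a node of level $p$, labelled $\mathsf y$ or $\mathsf z$, satisfies one of $E_1,\dots,E_s,T$.

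We list the nodes of level $p$ with these labels. There are none in the copy of $\Theta$ and none below $x_0$. There is the root of $\min(F)$. Finally, consider a node of some $\alpha_i$ that is labelled $\mathsf y$ or $\mathsf z$ and is not critical. It does not lie in a critical subpattern. If the path to it contains a descendant edge, its distance from $x_p$ exceeds $h$. Otherwise its distance differs from $h$ by the definition of critical nodes. So the only further nodes on the list are the critical ones.

The tree $\min(F)$ satisfies neither $T$ nor any $E_j$. The models chosen for the critical subpatterns satisfy no $E_j$, and they do not satisfy $T$ because their root label is $\mathsf z$. This is a contradiction. □

Lemmas 17 and 18 prove Theorem 15. We can now complete the proofs of the main results.

*Proof of Theorems 6 and 7.* The upper bounds were shown in Section 4. By Lemmas 12 and 13 and Theorem 15, 3-colourability of graphs described by circuits reduces in polynomial time to the rewriting problem. This proves NExpTime-hardness. The hypercube is described by a circuit of size polynomial in $n$, so Lemma 14 and Theorem 15 give the required $P_n$ and $V_n$. □

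## 7. Union Rewritings

The lower bounds depend on the requirement that the rewriting be a single pattern. We now remove this requirement and also admit several views.

**Definition 19.** *Let $P$ be a query and $\mathcal V$ a finite set of views. A* union rewriting *is a finite set of pairs $(R,V)$ with $V\in\mathcal V$ such that $P$ is equivalent to the union of the queries $R\circ V$.*

*A* local rewriting *assigns to each $V\in\mathcal V$ an isomorphism-invariant function $\rho_V$, which maps each unmarked tree to a set of its nodes, such that for all unmarked trees $t$,*

$$P(t)=\bigcup_{V\in\mathcal V}\ \bigcup_{x\in V(t)}\rho_V(t_x).$$

Let $H\ge1$ be least such that $P$ and all views have height at most $H$. Call a canonical model of $P$ *short* if each of its chains has at most $2H$ nodes. For such a model $t$ and a node $x$ whose subtree contains the marked node, let $R_{t,x}$ be $t_x$ read as a query: all edges are child edges, blank labels become wildcards, and the marked node is the output node.

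**Theorem 20.** *The following conditions are equivalent:*

1. *there is a union rewriting;*
2. *there is a local rewriting;*
3. *for every short canonical model $t$ of $P$, there are $V\in\mathcal V$ and $x\in V(t)$ such that $t_x$ contains the marked node and $R_{t,x}\circ V\subseteq P$.*

*Proof.* Point 1 clearly implies Point 2.

Assume Point 2, and let $t$ be a short canonical model with marked node $x_0$. There are $V$ and $x\in V(t)$ with $x_0\in\rho_V(t_x)$, where the mark is ignored when $\rho_V$ is applied.

Take an embedding of $R_{t,x}\circ V$ into a tree $t'$. Form the canonical model of $V$ whose path lengths agree with this embedding, and replace the subtree at its output node by $t_x$. The resulting tree $u$ has a homomorphism to $t'$. Since $x\in V(t)$, we also have $x\in V(u)$. Hence $x_0\in P(u)$, and so $t'\models P$ by Lemma 1. This proves Point 3.

Assume Point 3. For each short $t$, fix $V$ and $x$ as provided. Call a chain $c_1,\dots,c_{2H}$ of $t$ with exactly $2H$ nodes *long*. Obtain $R_t$ from $R_{t,x}$ as follows: for each long chain with $c_H$ in $t_x$, turn the edge leaving $c_{2H}$ into a descendant edge. We show that the pairs $(R_t,V)$ form a union rewriting.

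Every canonical model of $R_t\circ V$ arises from one of $R_{t,x}\circ V$ by lengthening chains of the form $c_{H+1},\dots,c_{2H}$. These have $H$ nodes, so $R_t\circ V\subseteq P$ by Lemmas 1 and 2.

Conversely, every canonical model $t'$ of $P$ arises from a short one $t$ by lengthening long chains. Embed $R_t\circ V$ into $t$, using the identity on $R_t$. Suppose that a block crosses a long chain. Then it contains a path of $2H+1$ child edges that is mapped onto the chain and its ends. At most the first $H$ of these edges belong to $V$, and the others belong to $R_t$. So $c_H$ is in $t_x$, and the edge leaving $c_{2H}$ is a child edge of $R_t$. This contradicts the definition of $R_t$.

By Lemma 2, $t'\models R_t\circ V$. By Lemma 1, $P$ is contained in the union. □

**Corollary 21.** *The existence of a union rewriting is coNP-complete. Hardness holds already for a single view.*

*Proof.* To refute Point 3 of Theorem 20, guess a short canonical model $t$. For each of the polynomially many eligible pairs $(V,x)$, guess a canonical model of $R_{t,x}\circ V$ that does not satisfy $P$. By Lemma 2, chains with at most $H$ nodes suffice. This proves membership in coNP.

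For hardness, take Boolean patterns $C$ and $C'$. Let $P$ be $C$ and let $V$ be $C'$, each with its root as output node. If $C\subseteq C'$, then $P$ is its own rewriting using $V$. If a union rewriting exists, then $P(t)\ne\emptyset$ implies $V(t)\ne\emptyset$, so $C\subseteq C'$. □

## 8. Related Work

The closest earlier work is that of Xu and Özsoyoglu (2005) and Afrati et al. (2009), discussed in the introduction. We use their notion of rewriting. The sufficient conditions of Afrati et al. are not affected by our results. Theorem 7 shows, however, that no list of candidates of polynomial size can cover the general case.

Other static analysis problems for the same patterns lie in the polynomial hierarchy. Containment is coNP-complete (Miklau & Suciu, 2004), and minimisation is $\Sigma_2^p$-complete (Czerwiński, Martens, Niewerth, & Parys, 2018). In both problems the patterns involved are no larger than the input. Canonical models, the bound on their chains, and the representation of bits by path lengths are due to Miklau and Suciu. The computation of types in Lemma 9 is a form of the tree automata approach to containment that they also use.

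Lakshmanan, Wang, and Zhao (2006) study maximal *contained* rewritings of patterns without wildcards, and show that these can be unions of exponentially many patterns. The lower bound in Theorem 7 concerns a single pattern that is an equivalent rewriting. Wang and Yu (2012) give a method for finding maximal contained rewritings in the presence of wildcards. Afrati, Damigos, and Gergatsoulis (2011) show that unions can be needed for equivalent rewritings, and give an algorithm for a fragment with wildcards and descendant edges. Section 7 determines the complexity of that existence problem for the full fragment.

If views retain node identifiers, their results can also be intersected. Cautis, Deutsch, Ileana, and Onose (2013) investigate such rewritings for patterns without wildcards.

## 9. Conclusion

We have shown that rewriting a tree pattern using a view is NExpTime-complete and can require patterns of exponential size. With unions, the existence problem is coNP-complete. We mention two questions that remain.

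(1) In our reduction the output node of the view has unbounded depth. What is the complexity when this depth is fixed? Example 5 shows that the natural candidates fail already at depth three.

(2) In terms of the input size $n$, the worst-case size of smallest rewritings lies between $2^{n^{\Omega(1)}}$ and $2^{n^2}$. We have not determined the exact exponent.

## Appendix A. Proofs for Section 2

**Proof of Lemma 1.** Patterns do not contain the blank label, so the composition of an embedding with a homomorphism is an embedding.

Let $f$ embed $C$ into $t$. Subdivide each descendant edge $(v,v')$ of $C$ by as many blank nodes as there are nodes strictly between $f(v)$ and $f(v')$. Then $f$ extends to a homomorphism from the resulting canonical model to $t$. The last statement follows, since every canonical model of $C$ satisfies $C$. □

**Proof of Lemma 2.** Let $f$ be the given embedding. We define an embedding $f'$ into $t'$. If $f(v)$ is not on a lengthened chain, let $f'(v)=f(v)$.

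Suppose that $f(v)=c_i$, where the chain $c_1,\dots,c_k$ is replaced by $c'_1,\dots,c'_{k+d}$. Let $f'(v)=c'_i$ if the image of the block of $v$ contains the upper end of the chain. Otherwise let $f'(v)=c'_{i+d}$. Clearly $f'$ respects the root, the labels, and the mark.

Consider a child edge of $C$.

- If it is mapped into a chain, its two nodes lie in the same block and are shifted by the same amount.
- If it is mapped to the edge entering $c_1$, then the image of its block contains the upper end. So its lower node goes to $c'_1$.
- If it is mapped to the edge leaving $c_k$, then the image of its block contains the lower end, and hence not the upper end. So its upper node goes to $c'_{k+d}$.

All other child edges are unaffected.

A descendant edge $(v,v')$ needs attention only if $f(v)=c_i$ and $f(v')=c_j$ lie on the same chain, where $i<j$. Then $v'$ is the top node of its block, whose image therefore does not contain the upper end. So $f'(v')=c'_{j+d}$, which is below both $c'_i$ and $c'_{i+d}$.

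Finally, a block that crosses a chain of $k$ nodes has height at least $k+1$. This gives the last statement. □

## References

Afrati, F. N., Chirkova, R., Gergatsoulis, M., Kimelfeld, B., Pavlaki, V., & Sagiv, Y. (2009). On rewriting XPath queries using views. In *Proceedings of EDBT*, pp. 168–179.

Afrati, F. N., Damigos, M., & Gergatsoulis, M. (2011). Union rewritings for XPath fragments. In *Proceedings of IDEAS*.

Cautis, B., Deutsch, A., Ileana, I., & Onose, N. (2013). Rewriting XPath queries using view intersections: Tractability versus completeness. arXiv:1308.5585.

Czerwiński, W., Martens, W., Niewerth, M., & Parys, P. (2018). Minimization of tree patterns. *Journal of the ACM*, 65(4).

Konev, B., Ludwig, M., Walther, D., & Wolter, F. (2012). The logical difference for the lightweight description logic $\mathcal{EL}$. *Journal of Artificial Intelligence Research*, 44, 633–708.

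Lakshmanan, L. V. S., Wang, H., & Zhao, Z. (2006). Answering tree pattern queries using views. In *Proceedings of VLDB*, pp. 571–582.

Miklau, G., & Suciu, D. (2004). Containment and equivalence for a fragment of XPath. *Journal of the ACM*, 51(1), 2–45.

Papadimitriou, C. H., & Yannakakis, M. (1986). A note on succinct representations of graphs. *Information and Control*, 71(3), 181–185.

Wang, J., & Yu, J. X. (2012). Revisiting answering tree pattern queries using views. *ACM Transactions on Database Systems*, 37(3).

Xu, W., & Özsoyoglu, Z. M. (2005). Rewriting XPath queries using materialized views. In *Proceedings of VLDB*, pp. 121–132.
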